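# The point-interaction diffusion on paths avoiding the origin: a proof by bounded convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mian (2026) computed the probability that the three-dimensional attractive point-interaction diffusion visits the origin, and showed that conditioning it to avoid the origin gives Wiener measure. We give a one-page proof of all four parts of that theorem, without stochastic calculus. On a time grid, the likelihood ratio of Wiener measure to the unnormalised law is at most 1, and it tends to 1 along every continuous path that avoids the origin. Bounded convergence then identifies the two measures on such paths.

## 1. The theorem

Fix $T,\beta>0$ and put $\gamma=4\pi\beta$. Let $g_t(r)=(2\pi t)^{-3/2}e^{-r^2/(2t)}$, and let $P_t(y,z)=g_t(|y-z|)$ be the free heat kernel. For $y,z\in\mathbb R^3\setminus\{0\}$, the point-interaction heat kernel [2] is

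$$
P^\beta_t(y,z)=P_t(y,z)+\frac{t}{|y||z|}\Big[g_t(r)+\gamma\int_0^\infty e^{\gamma u}g_t(r+u)\,du\Big],\qquad r=|y|+|z|. \tag{1}
$$

Write $h_t(y)=1+Q_t(y)=\int P_t^\beta(y,z)\,dz$, with $h_0=1$. Integration in polar coordinates gives

$$
Q_t(y)=\frac{t}{\beta|y|}\int_0^\infty (e^{\gamma w}-1)\,g_t(|y|+w)\,dw, \tag{2}
$$

which is positive and jointly continuous for $t>0$ and $y\neq0$.

Let $X$ be the coordinate process on $\Omega=C([0,T],\mathbb R^3)$, and fix $x\ne0$. The *point-interaction diffusion* is the law $\mathbf P=\mathbf P^{T}_x$ on $\Omega$ under which $X$ is Markov, starts at $x$, and has transition density

$$
p_{s,t}(y,z)=\frac{h_{T-t}(z)}{h_{T-s}(y)}\,P^\beta_{t-s}(y,z),\qquad 0\le s<t\le T. \tag{3}
$$

This law exists by Cranston, Koralov, Molchanov and Vainberg [3, Theorem 2.3]. As in [1], its existence is the starting point.

Let $\mathbf W$ be Wiener measure started at $x$. Write $\mathbf E$ and $\mathbf E_{\mathbf W}$ for expectations under $\mathbf P$ and $\mathbf W$. Let $(\mathcal F_t)$ be the filtration of $X$ augmented by the $\mathbf P$-null sets, and put $\tau=\inf\{t\in[0,T]:X_t=0\}$, with $\inf\emptyset=\infty$.

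**Theorem** (Mian [1, Theorem 2.4]).

(i) $\displaystyle \mathbf P(\tau\le T)=\frac{Q_T(x)}{1+Q_T(x)}$.

(ii) $\mathbf P(\,\cdot\mid\tau>T)=\mathbf W$.

(iii) If $\sigma$ is a $[0,T]$-valued stopping time with $\mathbf P(\sigma<\tau)>0$, then for every $A\in\mathcal F_\sigma$,

$$
\mathbf P(A\mid\sigma<\tau)=\frac{\mathbf E_{\mathbf W}\big[\mathbf 1_A\,(1+Q_{T-\sigma}(X_\sigma))\big]}{\mathbf E_{\mathbf W}\big[1+Q_{T-\sigma}(X_\sigma)\big]}.
$$

(iv) For $0\le s\le T$,

$$
\mathbf P(\tau>s\mid\tau\le T)=\frac{(P_s*Q_{T-s})(x)}{Q_T(x)}.
$$

*Normalisation.* The free kernel printed in [1] has variance $2t$, although the Brownian motion there is called standard. Our kernels are those of [1] with $t$ replaced by $t/2$, as in [3, 6]. The printed kernels describe $(X_{2t})_{t\le T}$ under $\mathbf P_x^{2T}$. So the theorem also holds verbatim for them, with $\mathbf W$ the law of Brownian motion of variance $2t$.

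### Previous work

The proof in [1] adapts the planar argument of Clark and Mian [4]. It has four stages:

1. Construct a Brownian motion from the martingale $X_t/h_{T-t}(X_t)$.
2. Invert this transformation to obtain a stochastic differential equation (SDE) away from the origin.
3. Identify the Doob–Meyer decomposition of $1/h_{T-t}(X_t)$, using an excursion approximation and several pages of weighted gradient estimates.
4. Change measure and apply Lévy's characterisation.

The later paper [6] applies the same submartingale method to ground-state diffusions. In related work, Nakashima [7] constructs the paths through a limit of renewal processes, and Fitzsimmons and Li [8] study the ground-state process through its Dirichlet form. I know of no earlier proof of the theorem that is simpler than the one in [1].

### What is new

The contribution is the proof in Section 2, which replaces all four stages by one elementary kernel inequality and bounded convergence. It uses no lemma from [1], no differential equation and no strong Markov property. Apart from basic measure theory, it needs two textbook facts [9]:

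* Three-dimensional Brownian motion started at $x\neq0$ almost surely never hits $0$.
* Optional sampling: a bounded right-continuous martingale $N$ satisfies $\mathbf E[N_T\mid\mathcal F_\sigma]=N_\sigma$ for every stopping time $\sigma\le T$. This is used only for (iii) and (iv).

Comparing measures through finite-dimensional likelihood ratios is a classical idea; see Kakutani [10], and [11, §4.4] for a use in polymer models. The planar analogue of identity (4) below appears as a Lebesgue decomposition in [5, §5.3].

## 2. Proof of the theorem

Put

$$
\mu=h_T(x)\,\mathbf P,\qquad m=\min_{0\le t\le T}|X_t|,\qquad U=\{m>0\}=\{\tau>T\}.
$$

We first prove that

$$
\boxed{\ \mu(\,\cdot\,\cap U)=\mathbf W.\ } \tag{4}
$$

**Step 1: the kernel inequality.** For $0<t\le T$ and $r,u\ge0$ we have $g_t(r+u)\le g_t(r)e^{-u^2/(2T)}$. Also, $(|y|+|z|)^2-|y-z|^2=2(|y||z|+y\cdot z)$. Dividing (1) by $P_t(y,z)$ therefore gives

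$$
1\le\frac{P_t^\beta(y,z)}{P_t(y,z)}\le 1+\frac{Ct}{|y||z|}\exp\Big(-\frac{|y||z|+y\cdot z}{t}\Big), \tag{5}
$$

where $C=1+\gamma\int_0^\infty e^{\gamma u-u^2/(2T)}\,du<\infty$.

**Step 2: the likelihood ratio on a grid.** Let $\delta=T/n$ and $x_0=x$. The factors $h$ in (3) telescope, and $h_0=1$. So under $\mu$ the vector $(X_\delta,\dots,X_{n\delta})$ has density $\prod_{i=1}^n P^\beta_\delta(x_{i-1},x_i)$. Under $\mathbf W$ it has density $\prod_{i=1}^n P_\delta(x_{i-1},x_i)$. Define

$$
R_n=\prod_{i=1}^n\frac{P_\delta(X_{(i-1)\delta},X_{i\delta})}{P^\beta_\delta(X_{(i-1)\delta},X_{i\delta})}\in[0,1],
$$

with $R_n=0$ on the null event that some grid value is $0$. Let $X^n$ be the piecewise linear interpolation of the grid values. For every bounded measurable $F$ on $\Omega$,

$$
\int F(X^n)\,d\mathbf W=\int F(X^n)\,R_n\,d\mu. \tag{6}
$$

We claim that $R_n\to1$ along every path in $U$. Fix such a path. By uniform continuity, for large $n$ any two consecutive grid values $y,z$ satisfy $|y-z|\le m$. Since $|y|,|z|\ge m$, this gives $y\cdot z\ge |y|^2-|y|m\ge0$. Hence, by (5),

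$$
1\le \frac1{R_n}\le\Big(1+\frac{C\delta}{m^2}e^{-m^2/\delta}\Big)^n\le\exp\Big(\frac{CT}{m^2}e^{-m^2n/T}\Big)\longrightarrow1.
$$

**Step 3: bounded convergence, and parts (i) and (ii).** Let $F$ be bounded and continuous on $\Omega$, with $F=0$ outside $U$. For every path, $X^n\to X$ uniformly, so $F(X^n)\to F(X)$. Moreover, $F(X^n)R_n\to F(X)$ for every path. On $U$ this follows from Step 2. Outside $U$ it holds because $F(X)=0$ and $0\le R_n\le1$. Bounded convergence in (6) gives

$$
\int F\,d\mathbf W=\int F\,d\mu .
$$

Take $F=G\cdot\min(1,jm)$ with $G$ bounded and continuous, and let $j\to\infty$. We obtain $\int_U G\,d\mathbf W=\int_U G\,d\mu$. Bounded continuous functions determine finite Borel measures on $\Omega$, and $\mathbf W(U)=1$. This proves (4).

Comparing total masses in (4) gives $\mathbf P(U)=1/h_T(x)$, which is (i). With this value, (4) is exactly (ii).

**Step 4: parts (iii) and (iv).** By (4), every $\mathbf P$-null set is $\mathbf W$-null. So $\mathbf W$ and identity (4) extend to the augmented $\sigma$-field.

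By (3), for fixed $t<T$ the law of $(X_{t+s})_{s\le T-t}$ given $\mathcal F_t$ is $\mathbf P^{T-t}_{X_t}$. Part (i), which holds for every horizon and nonzero starting point, therefore gives

$$
\mathbf P(U\mid\mathcal F_t)=N_t:=\begin{cases}1/h_{T-t}(X_t),&t<\tau,\\ 0,&t\ge\tau.\end{cases}
$$

This also holds at $t=T$, where $N_T=\mathbf 1_U$. Thus $N$ is a bounded martingale, and it is right-continuous by the continuity of $h$. Optional sampling gives $\mathbf P(U\mid\mathcal F_\sigma)=N_\sigma$.

For $A\in\mathcal F_\sigma$, let $Y=h_{T-\sigma}(X_\sigma)$ on $A\cap\{\sigma<\tau\}$ and $Y=0$ elsewhere. Then $Y$ is nonnegative and $\mathcal F_\sigma$-measurable, so

$$
\mathbf E[Y\mathbf 1_U]=\mathbf E[YN_\sigma]=\mathbf P(A\cap\{\sigma<\tau\}).
$$

By (4), the left side equals $\mathbf E_{\mathbf W}[Y]/h_T(x)$. Since $\sigma<\tau$ holds $\mathbf W$-almost surely,

$$
\mathbf P(A\cap\{\sigma<\tau\})=\frac{\mathbf E_{\mathbf W}\big[\mathbf 1_A\,h_{T-\sigma}(X_\sigma)\big]}{h_T(x)}. \tag{7}
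$$

Dividing (7) by its case $A=\Omega$ proves (iii).

Finally, take $\sigma=s$ and $A=\Omega$ in (7), and subtract $\mathbf P(\tau>T)=1/h_T(x)$. This gives

$$
\mathbf P(s<\tau\le T)=\frac{(P_s*Q_{T-s})(x)}{h_T(x)}.
$$

Dividing by $\mathbf P(\tau\le T)=Q_T(x)/h_T(x)$ proves (iv). ∎

### Remarks

1. The hypothesis $\mathbf P(\sigma<\tau)>0$ in (iii) is automatic, because $U\subset\{\sigma<\tau\}$. The proof allows any stopping time of the augmented filtration. If $\sigma$ may equal $\infty$, apply (7) to $\sigma\wedge T$ and $A\cap\{\sigma\le T\}$.

2. Suppose instead that $h_0=f>0$ and $h_t=\int P^\beta_t(\cdot,z)f(z)\,dz<\infty$, and that (3) defines a law on $\Omega$. Replace $\mathbf W$ by the finite measure $f(X_T)\mathbf W$. The ratio $R_n$ is unchanged, so Steps 1–3 give $\mu(\,\cdot\,\cap U)=f(X_T)\mathbf W$. For $f(y)=e^{-\gamma|y|}/|y|$, this gives the avoidance probability and the conditioned law of the three-dimensional ground-state diffusion in [6].

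## Appendix. The SDE and the submartingale as consequences

The proof of the theorem is complete. This appendix shows that the two propositions used to prove it in [1] follow from it by standard stochastic calculus [9], without the gradient estimates.

By (2), $|y|Q_t(y)$ is a mixture of one-dimensional heat kernels in the variable $|y|$, centred at points of $(-\infty,0]$. Differentiating under the integral shows that $h$ is smooth on $[0,T]\times(\mathbb R^3\setminus\{0\})$ and satisfies $\partial_th=\frac12\Delta h$ there. Also, $h_t(y)\to\infty$ as $y\to0$, locally uniformly in $t>0$. Put

$$
b_t=(\nabla\log h_{T-t})(X_t),\qquad S_t=1/h_{T-t}(X_t),
$$

with both equal to $0$ when $X_t=0$. The martingales and submartingales below are continuous with constant initial values, so passing between $(\mathcal F_t)$ and $(\mathcal F_{t+})$ is harmless.

**Corollary** ([1, Propositions 2.1 and 2.2]). Under $\mathbf P$:

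(a) There is an $(\mathcal F_t)$-Brownian motion $B$ such that, almost surely, $dX_t=dB_t+b_t\,dt$ on every closed interval on which $X\neq0$.

(b) $S$ is a bounded continuous submartingale. In its Doob–Meyer decomposition $S=M+K$, the measure $dK$ is carried by $\{t:X_t=0\}$, and $M_t=S_0-\int_0^tS_s\,b_s\cdot dB_s$ is square integrable.

*Proof of (a).* For $n\ge2$, put $t_i=iT/n$ and

$$
\rho_i=t_{i+1}\wedge\inf\{t\ge t_i:|X_t|\notin(1/n,n)\},\qquad D_n=\bigcup_{i=0}^{n-1}(t_i,\rho_i].
$$

Define $B^n_t=\int_0^t\mathbf 1_{D_n}(s)\,(dX_s-b_s\,ds)$, where the $dX$ integral is a finite sum of increments.

Since $\rho_0<\tau$, formula (7) says that $\mathbf P$ has density $h_{T-\rho_0}(X_{\rho_0})/h_T(x)$ with respect to $\mathbf W$ on $\mathcal F_{\rho_0}$. By Itô's formula under $\mathbf W$ and the heat equation, this density is the terminal value of the stochastic exponential of $\int_0^{\,\cdot\wedge\rho_0}b\cdot dX$, whose integrand is bounded. By Girsanov's theorem, the contribution of $(0,\rho_0]$ to $B^n$ is a $\mathbf P$-martingale with bracket $(t\wedge\rho_0)I$. The Markov property at $t_i$ gives the corresponding statement for the other intervals. Hence $B^n$ is a continuous martingale with bracket $I\int_0^t\mathbf 1_{D_n}\,ds$.

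We have $D_n\subset\{t:X_t\ne0\}$. If $X\neq0$ on $[a,c]$, then continuity gives $(a,c]\subset D_n$ for all large $n$. So $\mathbf 1_{D_n}(t)\to\mathbf 1_{\{X_t\neq0\}}$ for every $t\in(0,T]$. By (3) and Fubini's theorem, the zero set of $X$ almost surely has Lebesgue measure zero. Since

$$
B^n-B^k=\int\mathbf 1_{D_n\setminus D_k}\,dB^n-\int\mathbf 1_{D_k\setminus D_n}\,dB^k,
$$

we get $\mathbf E|B^n_T-B^k_T|^2=3\,\mathbf E\,\mathrm{Leb}(D_n\triangle D_k)\to0$ as $n,k\to\infty$.

By Doob's inequality, $B^n$ converges uniformly in $L^2$ to a continuous martingale $B$ with bracket $tI$. By Lévy's characterisation, $B$ is a Brownian motion. Along a subsequence the convergence is almost surely uniform, and the inclusion $(a,c]\subset D_n$ gives (a).

*Proof of (b).* The properties of $h$ above, and the fact that $X_T\neq0$ almost surely, show that $S$ is continuous. By (i) and the Markov property,

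$$
S_t=\mathbf P(X\neq0\text{ on }[t,T]\mid\mathcal F_t).
$$

These events increase with $t$, so $S$ is a $[0,1]$-valued submartingale. Its Doob–Meyer components are continuous. From $d(S^2)=2S\,dM+2S\,dK+d\langle M\rangle$ and localisation, we get $\mathbf E\langle M\rangle_T\le1$.

On $D_n$, part (a), Itô's formula and the heat equation give $dS=-S\,b\cdot dB$. By uniqueness of the continuous semimartingale decomposition,

$$
\mathbf 1_{D_n}\,dK=0,\qquad \mathbf 1_{D_n}\,dM=-\mathbf 1_{D_n}S\,b\cdot dB.
$$

Fatou's lemma gives $\mathbf E\int_0^T|S_tb_t|^2dt\le1$. By dominated convergence, both identities then hold with $\{X\neq0\}$ in place of $D_n$. Finally, $\{X=0\}=\{S=0\}$, and the occupation times formula for $S$ gives $\int_0^T\mathbf 1_{\{S=0\}}\,d\langle M\rangle=0$. Thus $\mathbf 1_{\{X=0\}}\,dM=0$, which proves (b). ∎
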